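\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip}
\def\dd{\hbox{-}}
\def\cc{\hbox{-}\cdots\hbox{-}}

\title{Long odd holes in graphs with large chromatic number:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott, Seymour and Spirkl proved the conjecture of Gy\'arf\'as that graphs with bounded clique number and no long odd hole have bounded chromatic number. We give a short proof that assumes no earlier result except Ramsey's theorem.
\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout, and $\chi(G)$ and $\omega(G)$ are the chromatic number and clique number of $G$. An induced cycle of length four or more is a {\em hole}, and it is {\em odd} if its length is. Gy\'arf\'as~\cite{gyarfas} conjectured that, when the clique number is bounded, large chromatic number forces an odd hole; that it forces a long hole; and that it forces a long odd hole. Scott and Seymour~\cite{odd} settled the first conjecture, Chudnovsky, Scott and Seymour~\cite{long} the second, and Chudnovsky, Scott, Seymour and Spirkl~\cite{longodd} the third:

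\begin{thm}\label{main}
Let $\kappa,\ell\ge 0$ be integers. The graphs with clique number at most $\kappa$ and no odd hole of length $\ell$ or more have bounded chromatic number.
\end{thm}

The proof in~\cite{longodd} bounds $\chi(G)$ in terms of the chromatic number of balls of radius three, and then of radius two. It finishes by quoting two further results: the construction of ``ticks'' from~\cite{long}, and a theorem on ``trees of lamps'' from~\cite{chand}. Scott and Seymour~\cite{residue} later found holes of every residue, by a longer argument that also depends on these results. Our purpose is to prove \ref{main} briefly and from scratch. We do not obtain the theorem of~\cite{residue}.

We use induction on $\kappa$. The cases $\kappa\le 1$ are trivial, and $\ell$ may be increased, so for the rest of the paper we fix $\kappa\ge 2$ and an odd $\ell\ge 5$. Call $G$ a {\em candidate} if $\omega(G)\le\kappa$ and $G$ has no odd hole of length $\ell$ or more. Induced subgraphs of candidates are candidates. By induction we may fix an integer $\tau$ such that all candidates with clique number less than $\kappa$ have chromatic number less than $\tau$.

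We abbreviate $\chi(G[X])$ to $\chi(X)$, and call $X\subseteq V(G)$ {\em connected} if $G[X]$ is nonnull and connected. An {\em $h$-clique} is a clique with $h$ vertices, and $|P|$ is the number of edges of a path $P$. The vertices at distance at most one, and at most two, from $v$ form the sets $N[v]$ and $N^2[v]$. For disjoint $X,Y\subseteq V(G)$, we say $X$ is {\em complete} to $Y$ if all edges between them are present, {\em anticomplete} to $Y$ if none is, and {\em covers} $Y$ if each vertex of $Y$ has a neighbour in $X$. These terms imply disjointness, and we also apply them to single vertices and to paths. Three facts will be used without comment. In a candidate,
\begin{itemize}
\item every set $X$ with $\chi(X)\ge\tau$ includes a $\kappa$-clique;
\item no vertex is adjacent to all members of a $\kappa$-clique; and
\item $\chi(N[v])\le\tau$ for every vertex $v$.
\end{itemize}

The proof has two steps, following a plan that goes back to Scott~\cite{scott} and to~\cite{long} (see also~\cite{survey}). Section 3 treats candidates in which every ball of radius two has small chromatic number. It uses the two levellings and the parity switch of~\cite{longodd}, but makes two changes. We rank each vertex by the first vertex of a breadth-first order that is within distance two of it, and this merges the cases of~\cite{longodd} into one. We also observe that the one chord that was excluded there by means of balls of radius three cannot change any parity, so those balls are not needed.

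Section 4 removes the assumption on balls. It uses a version of the ``cables'' of~\cite{long}, with the induction on clique size introduced there. The change is that we set aside a few extra vertices as the cable is built. Ramsey's theorem then yields a long even path directly. This replaces ticks, the further induction needed to construct them, and the ``crests'' of~\cite{longodd}; and trees of lamps do not appear. Other borrowed arguments are credited where they occur.

\section{Paths and ranks}

We begin with Gy\'arf\'as's method~\cite{gyarfas} of growing an induced path.

\begin{thm}\label{path}
Let $G$ be a candidate, let $k\ge 0$, let $D\subseteq V(G)$ be connected with $\chi(D)>k\tau$, and let $x_0\notin D$ have a neighbour in $D$. Then there are an induced path $x_0\cc x_k$ with $x_1,\ldots,x_k\in D$, and a connected set $D'\subseteq D$ disjoint from it, such that $\chi(D')\ge\chi(D)-k\tau$ and $x_k$ is the only vertex of the path with a neighbour in $D'$.
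\end{thm}
\Proof
Put $D_0=D$. Given $x_i$ and $D_i$ with $i<k$, let $D_{i+1}$ be the vertex set of a component of $G[D_i\setminus N[x_i]]$ of largest chromatic number. Then $\chi(D_{i+1})\ge\chi(D_i)-\tau>0$. Since $D_i$ is connected and contains a neighbour of $x_i$, some neighbour $x_{i+1}\in D_i$ of $x_i$ has a neighbour in $D_{i+1}$. Take $D'=D_k$.~\bbox

The next lemma will give us two paths whose lengths differ by one. It condenses theorems 2.1, 2.2 and 2.4 of~\cite{longodd}.

\begin{thm}\label{switch}
Let $G$ be a candidate, let $c\ge 0$, and let $C\subseteq V(G)$ with $\chi(C)>c+\tau^2+\tau+1$. Suppose that each $v\in C$ has an integer {\em rank}, with adjacent vertices having different ranks; and that each $v\in C$ has a neighbour $m(v)\notin C$ that is adjacent to no vertex of $C$ of higher rank than $v$. Then there are adjacent $u,v\in C$ and a connected set $X\subseteq C$ with $\chi(X)>c$, such that
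\begin{itemize}
\item all vertices of $X$ have higher rank than both $u$ and $v$;
\item $v$ has a neighbour in $X$, and $u$ has none; and
\item $m(u)$ is nonadjacent to $v$.
\end{itemize}
\end{thm}
\Proof
Let $A$ be the set of $y\in C$ that have a neighbour in some connected set $X_y\subseteq C$ with $\chi(X_y)>c+\tau$, all of whose vertices have higher rank than $y$. Every connected $Z\subseteq C$ with $\chi(Z)>c+\tau+1$ meets $A$. Indeed, its vertices of lowest rank form a stable set; deleting them leaves a component with chromatic number more than $c+\tau$, and some deleted vertex has a neighbour in that component. Hence $\chi(C\setminus A)\le c+\tau+1$, and so $\chi(A)>\tau^2$.

Let $H$ be the graph on $A$ formed by the edges $uv$ of $G[A]$ such that $m(u)$ is nonadjacent to $v$ and $m(v)$ is nonadjacent to $u$. Every $\kappa$-clique in $A$ includes an edge of $H$: take its vertex $v$ of highest rank, and a vertex $u$ of the clique nonadjacent to $m(v)$. If no component of $H$ included a $\kappa$-clique of $G$, then $H$ would be $\tau$-colourable; each colour class would include no $\kappa$-clique of $G$, giving $\chi(A)\le\tau^2$. So some component of $H$, with vertex set $Y$ say, includes a $\kappa$-clique of $G$.

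Choose $y\in Y$ of highest rank. By \ref{path} with $k=1$, there are a neighbour $x\in X_y$ of $y$ and a connected set $X'\subseteq X_y$ with $\chi(X')>c$, such that $x$ has a neighbour in $X'$ and $y$ has none. If some vertex of $Y$ has a neighbour in $X'$, put $X=X'$. Otherwise put $X=X'\cup\{x\}$, and note that $x$ is adjacent to $y$ but not to all of $Y$. In both cases some but not all vertices of $Y$ have a neighbour in $X$. As $H[Y]$ is connected, one of its edges is the required edge $uv$.~\bbox

\section{Balls of radius two}

For a connected graph $G$, let $L_i$ be the set of vertices at distance $i$ from a fixed vertex. Edges only join equal or consecutive levels, so $\chi(L_i)\ge\chi(G)/2$ for some $i$. We use this twice in the next proof.

\begin{thm}\label{balls}
Let $G$ be a candidate, and let $\sigma\ge\tau$ be an integer such that $\chi(N^2[v])\le\sigma$ for every vertex $v$. Then $\chi(G)\le 50\ell\sigma^3$.
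\end{thm}
\Proof
Suppose not. We may assume that $G$ is connected. Call two vertices {\em far} from each other if their distance in $G$ is at least three. With levels $L_i$ as above, there are $s\ge 2$ and a connected set $D\subseteq L_{s+1}$ with $\chi(D)>25\ell\sigma^3$. Choose $z\in L_s$ with a neighbour in $D$, and a neighbour $z'\in L_{s-1}$ of $z$.

Apply \ref{path} to $z$ and $D$. We obtain an induced path $a_0\cc a_\ell$ with $a_0=z$, and a connected set $D'\subseteq D$ with $\chi(D')>24\ell\sigma^3$. Let $F$ be the subgraph induced on the path together with $D'$, and let the {\em depth} of a vertex of $F$ be its distance in $F$ from $z$. List $D'$ as $a_{\ell+1},\ldots,a_n$, in nondecreasing order of depth. For some $t$, the set $M$ of vertices of depth $t$ has $\chi(M)>12\ell\sigma^3$. Let $C_0$ be the set of vertices of $M$ that are far from all of $z',a_0,\ldots,a_\ell$. Then
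$$\chi(C_0)>12\ell\sigma^3-(\ell+2)\sigma\ge 10\ell\sigma^3.$$

For $v\in C_0$, let its {\em rank} be the least $i$ such that $v$ is not far from $a_i$; thus $i>\ell$. Some vertex of depth $t-2$ is not far from $v$. So $a_0,\ldots,a_i$ all have depth at most $t-2$, and are anticomplete to $M$. Hence $v$ and $a_i$ have a common neighbour $m(v)$, and $m(v)\notin M$. By the choice of $i$, the vertex $m(v)$ is anticomplete to $\{a_0,\ldots,a_{i-1}\}$. Let $T_v$ be a shortest path of $F$ from $z$ to $a_i$, followed by $m(v)$. Since $V(T_v)\subseteq\{a_0,\ldots,a_i,m(v)\}$, we have:

\claim{1}{For $v\in C_0$, the path $T_v$ is induced, $|T_v|>\ell$, and $T_v\setminus m(v)$ is anticomplete to $M$. Every vertex of $C_0$ of higher rank than $v$ is far from all vertices of $T_v\setminus m(v)$, and hence is nonadjacent to $m(v)$.}

The vertices of rank $i$ lie in $N^2[a_i]$, and so can be $\sigma$-coloured. Partitioning $C_0$ by this colour and by the parity of $|T_v|$, we find $C\subseteq C_0$ with $\chi(C)>5\ell\sigma^2$, such that adjacent vertices of $C$ have different ranks, and the numbers $|T_v|$ $(v\in C)$ all have the same parity. Let $u,v,X$ be given by \ref{switch} with $c=3\ell\sigma$.

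Apply \ref{path} to $v$ and $X$. We obtain an induced path $p_0\cc p_\ell$ with $p_0=v$, and a connected set $X'\subseteq X$ with $\chi(X')>2\ell\sigma\ge(\ell+4)\sigma$. So some $w\in X'$ is far from all of $u,m(u),m(v),p_0,\ldots,p_\ell$. It is also far from $z'$, and by (1) from every vertex of $T_u$ and $T_v$. Let $b\in L_s$ be a neighbour of $w$. Then $b$ is anticomplete to $T_u$, to $T_v$, and to $\{z',u,p_0,\ldots,p_\ell\}$. In particular, $p_0\cc p_\ell$ extends through $X'$ to an induced path $P$ from $v$ to $b$, with interior in $X$ and with $|P|>\ell$.

Let $b'\in L_{s-1}$ be a neighbour of $b$, and let $R$ be an induced path from $z$ to $b$ with interior in $\{z',b'\}\cup L_0\cup\cdots\cup L_{s-2}$. Since $b$ is nonadjacent to $z$ and $z'$, its neighbour in $R$ is $b'$.

\claim{2}{For each $y\in\{u,v\}$ there is an induced path $S_y$ from $m(y)$ to $b$, with all its vertices in $T_y\cup R$, such that $|S_y|\equiv|T_y|+|R|\pmod 2$.}

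The interior of $T_y$ lies in $L_{s+1}$, and so is anticomplete to the interior of $R$. The vertex $m(y)$ is adjacent to $y\in L_{s+1}$, so it lies in level $s$ or later; and it is nonadjacent to $z'$, because $y$ is far from $z'$. Thus $T_y\cup R$ is a path, and its only possible chord is $m(y)b'$. If this chord is absent, take $S_y=T_y\cup R$. If it is present, it forms a hole with $T_y\cup(R\setminus b)$, of length $|T_y|+|R|>\ell$. This length must be even, so we may take $S_y$ to be $m(y)\dd b'\dd b$. So (2) holds.

\medskip
The interiors of $S_u$ and $S_v$ are anticomplete to $M$, which includes $X\cup\{u,v\}$. None of $u,m(u),m(v)$ has a neighbour in $X\cup\{b\}$, and $m(u)$ is nonadjacent to $v$. Consequently the union of $S_u$, $m(u)\dd u\dd v$ and $P$ is a hole, and so is the union of $S_v$, $m(v)\dd v$ and $P$. Their lengths are $|S_u|+|P|+2$ and $|S_v|+|P|+1$. Both exceed $\ell$, and by (2) one of them is odd, a contradiction.~\bbox

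\section{Cables}

The {\em shadow} of a clique $K$ is the set of vertices that have a neighbour complete to $K$. For $h\ge 1$, let $\chi_h(G)$ be the largest chromatic number of the shadow of an $h$-clique of $G$, or $0$ if there is no $h$-clique. Call $h$ {\em controlling} if, for every $\sigma\ge0$, the candidates $G$ with $\chi_h(G)\le\sigma$ have bounded chromatic number.

Since $\chi(N^2[v])\le\tau+\chi_1(G)$ for every vertex $v$ of a candidate $G$, \ref{balls} shows that $1$ is controlling. We will show that if $h$ is controlling then so is $h+1$. The hypothesis is used through the following.

\begin{thm}\label{cover}
Let $h$ be controlling. For all $d\ge 0$ there exists $d'$ with the following property. If $G$ is a candidate and $D\subseteq V(G)$ has $\chi(D)>d'$, then $D$ includes an $h$-clique $K$, a stable set $N$ complete to $K$, and a set $C$ with $\chi(C)>d$ that is covered by $N$ and anticomplete to $K$.
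\end{thm}
\Proof
For suitable $d'$, the candidate $G[D]$ has an $h$-clique $K$ whose shadow in $G[D]$ has chromatic number more than $(d+h)\tau$. Removing the sets $N[x]$ $(x\in K)$ from this shadow leaves a set with chromatic number more than $d\tau$. It is covered by the vertices of $D$ complete to $K$, and these can be partitioned into $\tau$ stable sets. One of the stable sets covers a subset with chromatic number more than $d$.~\bbox

We apply this repeatedly, each time inside the previous set $C$, and shrink the earlier covers as we go. Below, $N_i^j$ is what remains of the $i$th cover after step $j$, and $W_j$ is the set of vertices put aside at step $j$.

An {\em $h$-cable of length $n$} in $G$ consists of sets $V(G)=C_0\supseteq C_1\supseteq\cdots\supseteq C_n$ and, for $1\le j\le n$, an $h$-clique $K_j$, a set $W_j\supseteq K_j$, and sets $N_j^j\supseteq N_j^{j+1}\supseteq\cdots\supseteq N_j^n$, satisfying the following for $1\le i\le j\le n$.
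\begin{description}
\item[(C1)] $K_j\cup N_j^j\subseteq C_{j-1}$; the set $N_j^j$ is stable and complete to $K_j$; and $N_i^j$ covers $C_j$.
\item[(C2)] Each vertex of $W_j$ is anticomplete to $C_j$, and is either complete or anticomplete to $N_i^j$. If $i<j$, each vertex of $K_j$ has a neighbour in $W_j\cap N_i^{j-1}$.
\item[(C3)] If $i<j$ and $N_i^j$ is complete to $K_j$, then each vertex of $N_j^j$ has a neighbour in $N_i^{j-1}$ that is anticomplete to $C_j$ and not complete to $K_j$.
\end{description}
The use of heavy vertices to obtain (C3) in the next proof comes from theorem 4.1 of~\cite{long}.

\begin{thm}\label{getcable}
Let $h$ be controlling, and let $\sigma,j,c\ge 0$. Every candidate $G$ with $\chi_{h+1}(G)\le\sigma$ and sufficiently large chromatic number has an $h$-cable of length $j$ with $\chi(C_j)>c$.
\end{thm}
\Proof
We use induction on $j$, the case $j=0$ being trivial. We may assume that $c\ge\sigma$. Let $d=2^{hj^2}c+hj\tau$, and take $d'$ from \ref{cover}. By induction there is an $h$-cable of length $j-1$ with $\chi(C_{j-1})>2^jd'$, and we will extend it. For $i<j$ write $N_i$ for $N_i^{j-1}$.

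Call $v\in C_{j-1}$ {\em $i$-heavy} if the vertices of $G$ that have a common neighbour with $v$ in $N_i$ form a set with chromatic number more than $\sigma$. Choose $D\subseteq C_{j-1}$ with $\chi(D)>d'$ such that, for each $i<j$, either all vertices of $D$ are $i$-heavy or none is. Let $K_j,N_j,C\subseteq D$ be given by \ref{cover}. Form $W_j$ from $K_j$ by adding, for each $x\in K_j$ and each $i<j$, one neighbour of $x$ in $N_i$. Thus $|W_j|\le hj$.

For $v\in C$ and $i\le j$, choose a neighbour $f_i(v)\in N_i$ of $v$, taking one that is not complete to $K_j$ if possible. Remove the sets $N[w]$ $(w\in W_j)$ from $C$. Classify each remaining vertex $v$ by the set of pairs $(i,w)$ with $i\le j$ and $w\in W_j$ such that $f_i(v)$ is adjacent to $w$. There are at most $2^{hj^2}$ classes, so some class $C_j$ has $\chi(C_j)>c$. Put $N_i^j=\{f_i(v):v\in C_j\}$ for $i\le j$. Then (C1) and (C2) hold.

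For (C3), suppose that $i<j$ and $N_i^j$ is complete to $K_j$. The vertices of $K_j$ are $i$-heavy, since $N_i^j$ covers $C_j$ and $\chi(C_j)>\sigma$. Hence every $z\in N_j^j\subseteq D$ is $i$-heavy too. But the shadow of the $(h+1)$-clique $K_j\cup\{z\}$ has chromatic number at most $\sigma$, so some neighbour of $z$ in $N_i$ is not complete to $K_j$. By the choice of $f_i$, this neighbour is anticomplete to $C_j$.~\bbox

We need Ramsey's theorem~\cite{ramsey} in the following form.

\begin{thm}\label{ramsey}
For all $p,q,t\ge 1$ there exists $n\ge t$ such that, whenever the $p$-subsets of an $n$-set are coloured with $q$ colours, there is a $t$-subset all of whose $p$-subsets have the same colour.
\end{thm}

In the next proof, claim (1) follows theorem 3.2 of~\cite{long}, and the last paragraph follows theorem 4.5 of~\cite{longodd}. Ramsey arguments similar to that for claim (3) appear in section 3 of~\cite{chand}.

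\begin{thm}\label{usecable}
For all $h\ge 1$ there exists $n$ such that every $h$-cable of length $n$ in a candidate $G$ satisfies $\chi(C_n)\le\tau+\ell\chi_{h+1}(G)$.
\end{thm}
\Proof
Let $t=\max(\ell,\kappa+1)$. By \ref{ramsey}, choose $n'$ so that every $8$-colouring of the triples of an $n'$-set has a monochromatic $2t$-subset. Then choose $n$ so that every $(h+1)$-colouring of the pairs of an $n$-set has a monochromatic $n'$-subset. Suppose that some $h$-cable of length $n$ in a candidate $G$ has $\chi(C_n)>\tau+\ell\chi_{h+1}(G)$.

Number the vertices of each $K_j$ from $1$ to $h$. Give a pair $i<j$ {\em type $0$} if $K_j$ is complete to $N_i^j$. Otherwise, by (C2), we can give it a {\em type} $r\in\{1,\ldots,h\}$ such that the $r$th vertex of $K_j$ is anticomplete to $N_i^j$. Choose $I\subseteq\{1,\ldots,n\}$ with $|I|=n'$, all of whose pairs have the same type $r$.

\claim{1}{$r\ne 0$.}

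Suppose that $r=0$. Let $k=\ell-3\ge 2$, and take $i_1<\cdots<i_k$ in $I$. Choose $z_k\in N_{i_k}^{i_k}$. For $g=k-1,\ldots,1$ in turn, (C3) provides a neighbour $z_g\in N_{i_g}^{i_g}$ of $z_{g+1}$ that is anticomplete to $C_{i_{g+1}}$ and not complete to $K_{i_{g+1}}$. Choose $x\in K_{i_1}$, and choose $x'\in K_{i_k}$ nonadjacent to $z_{k-1}$. Since $K_j\cup N_j^j\subseteq C_i$ whenever $i<j$, and $x$ is anticomplete to $C_{i_1}$, the path $x\dd z_1\cc z_k\dd x'$ is induced.

Some $v\in C_n$ lies in the shadow of none of the $(h+1)$-cliques $K_{i_g}\cup\{z_g\}$ $(1\le g\le k)$. Let $b\in N_{i_1}^n$ be a neighbour of $v$. Then $b$ is complete to every $K_{i_g}$. So it is adjacent to $x$ and $x'$, and by the choice of $v$ it is adjacent to no $z_g$. Adding $b$ to the path gives a hole of length $k+3=\ell$, which is odd. So (1) holds.

\medskip
For $j\in I$, let $x_j$ be the $r$th vertex of $K_j$. For $i<j$ in $I$, let $y_{ij}\in W_j\cap N_i^{j-1}$ be a neighbour of $x_j$.

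\claim{2}{The vertices $x_k$ $(k\in I)$ are distinct and pairwise nonadjacent. Among them, $y_{ij}$ is adjacent only to $x_i$ and $x_j$, and each vertex of $N_i^n$ $(i\in I)$ is adjacent only to $x_i$.}

The vertex $x_k$ is complete to $N_k^k$. It is anticomplete to $C_k$, which includes $K_i\cup N_i^i$ for all $i>k$. For $i<k$ in $I$ it is anticomplete to $N_i^k$, which includes $N_i^n$ and contains $y_{ij}$ for all $j>k$. Finally, if $j<k$ then $x_k\in C_j$, and $y_{ij}\in W_j$ is anticomplete to $C_j$. So (2) holds.

\medskip
Colour each triple $p<q<j$ of $I$ according to which of the following are true:
\begin{itemize}
\item[(a)] $y_{pj}$ is adjacent to $y_{qj}$;
\item[(b)] $y_{pj}$ is complete to $N_q^j$;
\item[(c)] $y_{qj}$ is complete to $N_p^j$.
\end{itemize}
Let $i_1<\cdots<i_t<j_1<\cdots<j_t$ form a monochromatic subset of $I$.

\claim{3}{The vertices $y_{pj}$ with $p\in\{i_1,\ldots,i_t\}$ and $j\in\{j_1,\ldots,j_t\}$ are pairwise nonadjacent, and are anticomplete to $N_{i_1}^n\cup N_{i_t}^n$.}

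Note that $y_{qj'}\in N_q^j$ whenever $q\le j<j'$. So if the triples of our subset satisfy (a), (b) or (c), then respectively
$$\{y_{i_gj_1}:1\le g\le t\},\qquad\{y_{i_gj_g}:1\le g\le t\}\qquad\mbox{or}\qquad\{y_{i_{t+1-g}\,j_g}:1\le g\le t\}$$
is a $t$-clique. As $t>\kappa$, all three statements are false. By (C2), $y_{pj}$ is therefore anticomplete to $N_q^j$ for all $p,q\in\{i_1,\ldots,i_t\}$ and $j\in\{j_1,\ldots,j_t\}$; when $p=q$ this is because $N_p^p$ is stable. The set $N_q^j$ includes $N_q^n$ and contains $y_{qj'}$ for all $j'>j$. Together with the failure of (a), this gives (3).

\medskip
By (2) and (3), the path
$$x_{i_1}\dd y_{i_1j_1}\dd x_{j_1}\dd y_{i_2j_1}\dd x_{i_2}\dd y_{i_2j_2}\dd x_{j_2}\cc x_{j_{t-1}}\dd y_{i_tj_{t-1}}\dd x_{i_t}$$
is induced. Call it $P$; its length $4(t-1)$ is even and at least $\ell$. Put $B=N_{i_1}^n$ and $B'=N_{i_t}^n$. The path $P$ is anticomplete to $C_n$ by (C2). The only neighbour in $P$ of a vertex of $B$ is $x_{i_1}$, and the only neighbour in $P$ of a vertex of $B'$ is $x_{i_t}$.

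Since $\chi(C_n)>\tau$, there is a $\kappa$-clique $Q\subseteq C_n$. Let $b\in B\cup B'$ have the largest number of neighbours in $Q$; by symmetry, say $b\in B$. Take $v'\in Q$ nonadjacent to $b$, and $b'\in B'$ adjacent to $v'$. As $b'$ has no more neighbours in $Q$ than $b$ has, some $v\in Q$ is adjacent to $b$ and not to $b'$. If $b,b'$ are adjacent, close $P$ with $x_{i_1}\dd b\dd b'\dd x_{i_t}$; otherwise close it with $x_{i_1}\dd b\dd v\dd v'\dd b'\dd x_{i_t}$. Either way we obtain an odd hole of length more than $\ell$, a contradiction.~\bbox

We can now complete the induction on $\kappa$ begun in section 1, and so prove \ref{main}.

\begin{thm}\label{final}
The candidates have bounded chromatic number.
\end{thm}
\Proof
We have seen that $1$ is controlling. Suppose that $h$ is controlling, let $\sigma\ge0$, and take $n$ from \ref{usecable}. A candidate $G$ with $\chi_{h+1}(G)\le\sigma$ has no $h$-cable of length $n$ with $\chi(C_n)>\tau+\ell\sigma$, so its chromatic number is bounded, by \ref{getcable}. Thus $h+1$ is controlling, and by induction $\kappa$ is controlling. But in a candidate $G$ every $\kappa$-clique has empty shadow, so $\chi_\kappa(G)=0$. The result follows.~\bbox

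\begin{thebibliography}{9}

\bibitem{long} M. Chudnovsky, A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. III. Long holes'', {\em Combinatorica} 37 (2017), 1057--1072; arXiv:1506.02232.

\bibitem{chand} M. Chudnovsky, A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. V. Chandeliers and strings'', {\em J. Combin. Theory Ser. B} 150 (2021), 195--243; arXiv:1609.00314.

\bibitem{longodd} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Induced subgraphs of graphs with large chromatic number. VIII. Long odd holes'', {\em J. Combin. Theory Ser. B} 140 (2020), 84--97; arXiv:1701.07217.

\bibitem{gyarfas} A. Gy\'arf\'as, ``Problems from the world surrounding perfect graphs'', {\em Zastos. Mat.} 19 (1987), 413--441.

\bibitem{ramsey} F. P. Ramsey, ``On a problem of formal logic'', {\em Proc. London Math. Soc.} 30 (1930), 264--286.

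\bibitem{scott} A. Scott, ``Induced cycles and chromatic number'', {\em J. Combin. Theory Ser. B} 76 (1999), 150--154.

\bibitem{odd} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. I. Odd holes'', {\em J. Combin. Theory Ser. B} 121 (2016), 68--84.

\bibitem{residue} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. X. Holes of specific residue'', {\em Combinatorica} 39 (2019), 1105--1132.

\bibitem{survey} A. Scott and P. Seymour, ``A survey of $\chi$-boundedness'', {\em J. Graph Theory} 95 (2020), 473--504.

\end{thebibliography}
\end{document}
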